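\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[british]{babel}
\usepackage{enumitem}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{problem}{Problem}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}
\newenvironment{poc}{\begin{proof}[Proof of claim]}{\end{proof}}

\newcommand{\eps}{\varepsilon}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\Yb}{\overline{Y}}

\title{Linear clique minors in lifts of complete graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that every finite lift of $K_n$ contains a clique minor of order $\Omega(n)$. This is best possible, and it answers a question of Drier and Linial from 2006. The previous bound, $\Omega(n/\sqrt{\log n})$, used only the degree of the lift. We also show that
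\begin{itemize}
\item passing from \emph{any} graph to a finite lift reduces the Hadwiger number by at most an absolute constant factor;
\item the linear bound holds for all amenable infinite lifts of $K_n$.
\end{itemize}
The proof uses a form of sublinear expander designed to preserve the fibre structure of the lift.
\end{abstract}

\section{Introduction}

A basic question of extremal graph theory asks which hypotheses force a large clique minor. The \emph{Hadwiger number} $h(G)$ of a graph $G$ is the largest $t$ such that $G$ contains $t$ disjoint connected vertex sets with an edge between each two of them. Kostochka~\cite{Kos} and Thomason~\cite{Tho} proved that average degree $d$ guarantees
\begin{equation}\label{eq:KT}
h(G)=\Omega\bigl(d/\sqrt{\log d}\bigr).
\end{equation}
The logarithm cannot be removed. Indeed, deleting one per cent of the edges of $K_n$ at random already brings the Hadwiger number down to $O(n/\sqrt{\log n})$, by a theorem of Bollob\'as, Catlin and Erd\H{o}s~\cite{BCE}. One would like to know which structural features of a clique prevent this loss.

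We consider here graphs that cover a clique in the topological sense. An \emph{$\ell$-lift}, or \emph{cover}, of a graph $H$ is obtained by replacing each vertex of $H$ with an independent set of size $\ell$, called a \emph{fibre}, and each edge of $H$ with a perfect matching between the corresponding fibres. The matchings are arbitrary. A lift of $K_n$ is $(n-1)$-regular, but it may be bipartite, it may have large girth, and it may have any number of vertices divisible by $n$.

Following the work of Amit and Linial~\cite{AL} on random lifts, Drier and Linial~\cite{DL} studied the Hadwiger number of lifts of $K_n$. They proved that it is at least $(1/2-o(1))n$ for every $2$-lift, and that random $2$-lifts attain this value. They also proved that it is $\Omega(n)$ for almost every $\ell$-lift. For arbitrary lifts they had only the bound $\Omega(n/\sqrt{\log n})$ given by~\eqref{eq:KT}, and they singled out the following as the most interesting question left open.

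\begin{problem}[\cite{DL}]\label{prob:DL}
Can a lift of $K_n$ have Hadwiger number $o(n)$?
\end{problem}

We know of no later improvement on the general bound.

\subsection{Main result}
Our main result gives a negative answer. We allow the fibres to be infinite, and write $N(X)$ for the set of vertices outside $X$ with a neighbour in $X$.

\begin{theorem}\label{thm:main}
There is an absolute constant $c>0$ with the following property. Let $G$ be a lift of $K_n$ containing a finite nonempty vertex set $Y_0$ with $|N(Y_0)|\le |Y_0|/1000$. Then $h(G)\ge cn$. In particular, $h(G)\ge cn$ for every finite lift $G$ of $K_n$.
\end{theorem}

For the last sentence, take $Y_0=V(G)$. The bound is optimal up to the value of $c$, as a disjoint union of copies of $K_n$ shows. Some hypothesis is needed for infinite lifts, since the $(n-1)$-regular tree is a lift of $K_n$.

Our starting point is the method by which Haslegrave, Kim and Liu~\cite{HKL} found the extremal density for subdivisions of sparse bipartite graphs. Building on Koml\'os and Szemer\'edi~\cite{KS1,KS2}, they select a subgraph that is extremal for the average degree multiplied by a slowly varying function of the order. This costs an arbitrarily small proportion of the degree $d$, and it makes each set $X$ of moderate size expand at a rate of order $1/\log^2(|X|/d)$. They then argue according to the density of this expander, connecting structures that have a large boundary. The surveys~\cite{Let,Mon} describe many other uses of such sublinear expanders.

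As the random example above shows, we cannot afford to lose even a small proportion of the edges in an uncontrolled way. We therefore make the extremal choice for the vertex boundary instead of the average degree. The feature of~\cite{HKL} that we depend on is that the expansion rate is governed by the ratio $|X|/d$ and not by the order of the graph. This makes the losses at successive scales summable.

\medskip
\noindent\textbf{Organisation.} Section~\ref{sec:app} contains applications, and Section~\ref{sec:prelim} sets up our notion of expander. In Section~\ref{sec:outline} we reduce Theorem~\ref{thm:main} to three lemmas and explain the ideas behind them. These lemmas are proved in Sections~\ref{sec:core}--\ref{sec:merge}. We finish with open problems in Section~\ref{sec:rmk}.

\section{Applications}\label{sec:app}

\subsection{Lifts of arbitrary graphs}
A lift can belong to a smaller minor-closed class than its base. For example, the icosahedron is a planar $2$-lift of $K_6$, and Negami's conjecture~\cite{Neg} proposes a description of the graphs with a finite planar lift. For the Hadwiger number, this effect is limited to a constant factor.

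\begin{cor}\label{cor:base}
If $G$ is a finite lift of a graph $H$, then $h(G)\ge c\cdot h(H)$.
\end{cor}
\begin{proof}
Let $G$ be an $\ell$-lift and let $s=h(H)$. Choose disjoint trees $T_1,\dots,T_s$ in $H$ and an edge $e_{ij}$ between each pair $T_i,T_j$. The part of $G$ lying over $T_i$ consists of $\ell$ disjoint copies of $T_i$, each meeting every fibre over $T_i$ exactly once. So the edges over $e_{ij}$ match the copies of $T_i$ perfectly with the copies of $T_j$. Contracting all the copies exhibits an $\ell$-lift of $K_s$ as a minor of $G$, and Theorem~\ref{thm:main} applies.
\end{proof}

Thus a graph with a finite $K_t$-minor-free lift has Hadwiger number $O(t)$. The same contraction together with~\eqref{eq:KT} gives only $O(t\sqrt{\log t})$.

\subsection{Infinite lifts}
A graph is \emph{amenable} if it has finite nonempty sets $X$ with $|N(X)|/|X|$ arbitrarily small. Applying Theorem~\ref{thm:main} to such a set, or to a ball, gives the following.

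\begin{cor}
Every amenable lift of $K_n$ has Hadwiger number at least $cn$. If a lift of $K_n$ has Hadwiger number less than $cn$, then each of its balls of radius $r$ has at least $1.001^r$ vertices.
\end{cor}

\section{Preliminaries}\label{sec:prelim}

We write $[n]=\{1,\dots,n\}$, and $\log$ denotes the natural logarithm. From now on $\eps=1/100$, and $G$ is a lift of $K_n$ with fibres $F_1,\dots,F_n$. We assume that $n$ exceeds a sufficiently large absolute constant, since smaller $n$ can be covered by decreasing $c$.

\subsection{Graph notation and tools}
For a vertex set $X$, let $\Gamma(X)$ be the set of all vertices with a neighbour in $X$, so that $N(X)=\Gamma(X)\setminus X$. Let $\partial(X)$ be the set of edges with exactly one end in $X$. Disjoint paths are vertex-disjoint, and a path may consist of a single vertex. A set $S$ \emph{separates} $A$ from $B$ in a graph if every $A,B$-path meets $S$. Here $S$ is allowed to intersect $A$ and $B$.

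We use Chernoff's bound in the following form: a sum of independent indicator variables with mean at least $\mu$ is less than $\mu/2$ with probability at most $\exp(-\mu/8)$. The only other outside result in the proof is the separator theorem of Alon, Seymour and Thomas.

\begin{theorem}[\cite{AST}]\label{thm:AST}
Let $H$ be a finite graph with no $K_t$ minor. Then $V(H)$ has a partition into sets $A,B,C$ such that no edge joins $A$ to $B$, $|A|,|B|\le 2|H|/3$ and $|C|\le t^{3/2}|H|^{1/2}$.
\end{theorem}

\subsection{Cores}
For $z,y\ge0$, put
\[
\rho(z)=\frac{\eps z}{42(3+2z)\log^2(3+2z)}\qquad\text{and}\qquad \kappa(y)=\rho(y/n)\cdot y .
\]
The function $\kappa$ is increasing, because both $z/(3+2z)$ and $z/\log^2(3+2z)$ are increasing. We also have $\kappa(y)\le y$ and
\begin{equation}\label{eq:rho}
\rho(z)\ge \frac{\eps\min\{z,1\}}{210\log^2(3+2z)}.
\end{equation}

Given $Y\subseteq V(G)$, write $\Yb=Y\cup N(Y)$. For $X\subseteq Y$, an \emph{$X$-bridge} is a path of length one or two with one end in $X$ and the other in $Y\setminus X$. All of its vertices lie in $\Yb$.

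\begin{defin}\label{def:core}
A finite nonempty set $Y\subseteq V(G)$ is a \emph{core} if the following hold.
\begin{enumerate}[label={\bfseries A\arabic*}]
\item\label{A1} $|N(Y)|\le\eps|Y|$.
\item\label{A2} Every vertex of $Y$ has at least $n/4$ neighbours in $Y$.
\item\label{A3} For every $X\subseteq Y$ there are at least $\kappa(\min\{|X|,|Y\setminus X|\})$ disjoint $X$-bridges.
\end{enumerate}
The \emph{thickness} of the core is $m=|Y|/n$.
\end{defin}

Property~\ref{A1} forces a core to be spread evenly over the fibres.

\begin{prop}\label{prop:fibres}
If $Y$ is a core of thickness $m$, then $m\ge 1/(1+\eps)$, and for every $i\in[n]$,
\[|F_i\cap \Yb|\ge m\qquad\text{and}\qquad |F_i\cap Y|\le(1+\eps)m.\]
\end{prop}
\begin{proof}
The set $\Yb$ contains a vertex together with its $n-1$ neighbours, so $(1+\eps)mn\ge n$. For $i\ne j$, the matching between $F_j$ and $F_i$ maps $F_j\cap Y$ injectively into $F_i\cap\Yb$. Hence $|F_j\cap Y|\le|F_i\cap\Yb|$ for all $i,j\in[n]$. Averaging over $j$ gives the first displayed inequality, and averaging over $i$ gives the second.
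\end{proof}

\section{Outline of the proof}\label{sec:outline}
We first find a core, and then treat two cases according to its thickness.

\begin{lemma}\label{lem:core}
If $G$ has a finite nonempty vertex set $Y_0$ with $|N(Y_0)|\le|Y_0|/1000$, then $G$ has a core.
\end{lemma}

\begin{lemma}\label{lem:thick}
If $G$ has a core of thickness $m>n^3$, then $h(G)\ge n$.
\end{lemma}

\begin{lemma}\label{lem:thin}
There is an absolute constant $c_0>0$ such that the following holds. Let $Y$ be a core of thickness $m\le n^3$. Then there are a set $I\subseteq[n]$ with $|I|\ge c_0n$ and disjoint connected vertex sets $B_i$, $i\in I$, such that for each $i\in I$, all but at most $m/3$ vertices of $F_i\cap\Yb$ lie in $B_i\cap Y$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take a core $Y$ by Lemma~\ref{lem:core}. By Lemma~\ref{lem:thick} we may assume that its thickness $m$ is at most $n^3$. Let $B_i$, $i\in I$, be given by Lemma~\ref{lem:thin}, and consider distinct $i,j\in I$. By Proposition~\ref{prop:fibres}, the set $B_i\cap F_i\cap Y$ has at least $2m/3$ vertices. Their neighbours in $F_j$ are distinct and lie in $\Yb$, and at most $m/3$ vertices of $F_j\cap\Yb$ are outside $B_j$. So there is an edge between $B_i$ and $B_j$, and $h(G)\ge|I|\ge c_0n$.
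\end{proof}

Most of the work goes into Lemma~\ref{lem:thin}. We describe its proof informally in the rest of this section.

\subsection{Merging one scale at a time}
The idea of turning fibres into connected sets appears in the treatment of small lifts in~\cite{DL}. We work on linearly many fibres at once. In each of them we start from single vertices, and we merge these in rounds into larger and larger connected \emph{clusters}. A scheme of this kind, with fresh random vertices in each round, was used by Censor-Hillel, Ghaffari and Kuhn~\cite{CGK} to pack connected dominating sets in highly connected graphs. It loses logarithmic factors, and some such loss is unavoidable when only connectivity is assumed.

Sublinear expansion removes this loss. In round $r$ every cluster contains at least $2^{r-1}$ vertices of its fibre. These have disjoint neighbourhoods, so the cluster has $\Omega(2^rn)$ neighbours in the core. These neighbours play the part of the exterior of a web in~\cite{HKL}. Up to a factor polynomial in $r$, there are then $2^rn$ disjoint routes out of the cluster, while only $O(n)$ fibres compete for them. Every loss in round $r$ is polynomial in $r$, so it is absorbed by the factor $2^r$.

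\subsection{Reservoirs}
The early rounds use a constant proportion of the vertices, which could destroy the weak expansion needed later. We therefore set aside a random \emph{reservoir} of density $\eps/r^2$ for round $r$, and show in Section~\ref{sec:res} that it inherits the expansion at the relevant scale. Random vertex subsets of sublinear expanders were studied by Tomon~\cite{Tom} and by Buci\'c and Montgomery~\cite{BM}. Here we need a loss that is independent of $n$. We obtain it by approximating one side of a cut by the neighbourhood of a very small set, in the manner of Kleitman and Winston~\cite{KW}.

\subsection{Sharing bottlenecks}
Many clusters may have to pass through the same small set of vertices. Clusters belonging to one fibre can share such a vertex, but clusters belonging to different fibres cannot. In Section~\ref{sec:merge} we let each fibre choose a random set that serves nearly all of its clusters and contains each given vertex with small probability. Independent choices for different fibres then rarely conflict.

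\section{Cores in lifts}\label{sec:core}

\subsection{Finding a core}
The next proof adapts the proof of the expander lemma in~\cite{HKL}.

\begin{proof}[Proof of Lemma~\ref{lem:core}]
For a finite set $X\subseteq V(G)$ and $z\ge0$, let
\[
b(X)=|N(X)|+\frac4n|\partial(X)|\qquad\text{and}\qquad \gamma(z)=\frac{\eps}{2}\Bigl(1+\frac1{\log(3+z)}\Bigr).
\]
The function $\gamma$ is decreasing and takes values in $[\eps/2,\eps]$. As $\log u\ge1-1/u$ for $u>0$,
\begin{equation}\label{eq:gamma}
\gamma(z)-\gamma(2z)\ge\frac{\eps}{2}\cdot\frac{\log\frac{3+2z}{3+z}}{\log^2(3+2z)}\ge 21\rho(z).
\end{equation}
Call $X$ \emph{closed} if $b(X)\le\gamma(|X|/n)|X|$. Since $|\partial(Y_0)|\le n|N(Y_0)|$, we have $b(Y_0)\le5|N(Y_0)|\le\eps|Y_0|/2$, so $Y_0$ is closed. Let $Y$ be a smallest nonempty closed set, and put $m=|Y|/n$. Then~\ref{A1} holds, and
\begin{equation}\label{eq:min}
b(X)\ge\gamma(|X|/n)|X|\qquad\text{for every }X\subsetneq Y.
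\end{equation}

Suppose that some $v\in Y$ has fewer than $n/4$ neighbours in $Y$. Removing $v$ from $Y$ increases $|N(Y)|$ by at most $1$ and decreases $|\partial(Y)|$ by at least $n/2-1$. Hence
\[
b(Y\setminus\{v\})\le b(Y)-1+\frac4n<\gamma(m)|Y|-\eps\le\gamma(m)(|Y|-1).
\]
As $\gamma$ is decreasing, this contradicts~\eqref{eq:min}. So~\ref{A2} holds.

For~\ref{A3}, we may assume by symmetry that $0<y:=|X|\le|Y|/2$. Put $z=y/n$. Let $S$ be the vertex set of a maximal family of disjoint $X$-bridges, and let $X_1=X\setminus S$ and $X_2=Y\setminus(X\cup S)$. By maximality, no edge joins $X_1$ to $X_2$, and $N(X_1)\cap N(X_2)\subseteq S$. It follows that $N(X_1)\cup N(X_2)\subseteq N(Y)\cup S$, and that every edge leaving $X_1$ or $X_2$ either leaves $Y$ or ends in $S$. Thus
\[
|N(X_1)|+|N(X_2)|\le|N(Y)|+2|S|\qquad\text{and}\qquad|\partial(X_1)|+|\partial(X_2)|\le|\partial(Y)|+n|S|,
\]
and so $b(X_1)+b(X_2)\le\gamma(m)|Y|+6|S|$. On the other hand, \eqref{eq:min} gives
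\[
b(X_1)+b(X_2)\ge\gamma(z)|X_1|+\gamma(m)|X_2|\ge\gamma(z)y+\gamma(m)(|Y|-y)-\eps|S|.
\]
Since $m\ge2z$, these two inequalities and~\eqref{eq:gamma} yield
\[7|S|\ge(\gamma(z)-\gamma(2z))y\ge21\kappa(y).\]
Each bridge has at most three vertices, so the family contains at least $\kappa(y)$ bridges.
\end{proof}

\subsection{Thick cores}
\begin{proof}[Proof of Lemma~\ref{lem:thick}]
Let $Y$ be the core, and suppose that $G[\Yb]$ has no $K_n$ minor. We have $mn\le|\Yb|\le2mn$. Let $A,B,C$ be the partition of $\Yb$ given by Theorem~\ref{thm:AST}. Since $m>n^3$,
\[|C|\le n^2\sqrt{2m}\le mn\sqrt{2/n}.\]
So each of $A\cap Y$ and $B\cap Y$ has at least $mn/3-|C|-\eps mn\ge mn/4$ vertices. Every $(A\cap Y)$-bridge meets $C$. Hence~\ref{A3} and~\eqref{eq:rho} give
\[
n^2\sqrt{2m}\ge|C|\ge\kappa(mn/4)\ge\frac{mn}{10^5\log^2m}.
\]
This is false when $m>n^3$ and $n$ is large.
\end{proof}

\section{Reservoirs in thin cores}\label{sec:res}
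In this section and the next, $Y$ is a core of thickness $m\le n^3$. Let $r_0=\lceil\log_2(2m)\rceil$, so that $1\le r_0\le4\log_2n$. For $r\in[r_0]$, put
\[
\delta_r=\frac{\eps}{r^2}\qquad\text{and}\qquad k_r=\frac{c_12^rn}{r^{14}},\qquad\text{where }c_1=\frac{\eps^7}{10^8}.
\]
Note that $\sum_r\delta_r<2\eps$ and $\delta_r\ge\log^{-3}n$. Since $\delta_{r_0}=\Omega(\log^{-2}n)$, inequality~\eqref{eq:rho} gives
\begin{equation}\label{eq:crude}
\kappa(y)\ge\frac{y}{\log^5n}\qquad\text{whenever}\quad\frac{\delta_{r_0}n}{32}\le y\le n^4.
\end{equation}

\begin{lemma}\label{lem:res}
There are disjoint sets $R_1,\dots,R_{r_0}\subseteq\Yb$ satisfying the following.
\begin{enumerate}[label={\bfseries B\arabic*}]
\item\label{B1} $\sum_r|R_r|\le5\eps mn$.
\item\label{B2} Let $r\in[r_0]$ and $i\in[n]$, and let $Z,Z'\subseteq F_i\cap Y$ be disjoint sets, each of size at least $2^{r-1}$. Then every set separating $N(Z)\cap Y\cap R_r$ from $N(Z')\cap Y\cap R_r$ in $G[R_r]$ has at least $k_r$ vertices.
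\end{enumerate}
\end{lemma}

\begin{proof}
Treat the vertices of $\Yb$ independently, putting each into $R_r$ with probability $\delta_r$ for $r\in[r_0]$, and into none of these sets with the remaining probability. By Markov's inequality, \ref{B1} holds with probability at least $1/2$.

\begin{claim}\label{cl:random}
With probability $1-o(1)$, the following hold for all $r\in[r_0]$.
\begin{enumerate}[label=(\roman*)]
\item\label{i} Every vertex of $Y$ has at least $\delta_rn/8$ neighbours in $Y\cap R_r$.
\item\label{ii} Let $W\subseteq Y$ be nonempty, and put $X=\Gamma(W)\cap Y$ and $y=\min\{|X|,|Y\setminus X|\}$. If $y\ge\max\{\sqrt n\,|W|/2,\ \delta_rn/32\}$, then $G[R_r]$ contains at least $\delta_r^3\kappa(y)/2$ disjoint $X$-bridges.
\end{enumerate}
\end{claim}
\begin{poc}
By~\ref{A2}, part~\ref{i} fails for a given vertex and a given $r$ with probability at most $\exp(-\delta_rn/32)$. There are at most $n^4r_0$ such choices.

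For~\ref{ii}, fix $r$ and $W$, and use~\ref{A3} to fix at least $\kappa(y)$ disjoint $X$-bridges. These lie in $R_r$ independently, each with probability at least $\delta_r^3$. By~\eqref{eq:crude}, the conclusion fails with probability at most
\[
\exp\bigl(-\delta_r^3\kappa(y)/8\bigr)\le\exp\Bigl(-\frac{\sqrt n\,|W|}{16\log^{14}n}\Bigr)\le\exp\bigl(-n^{1/3}|W|\bigr).
\]
There are at most $n^{4w}$ sets $W$ of size $w$, and $r_0\sum_{w\ge1}n^{4w}\exp(-n^{1/3}w)=o(1)$.
\end{poc}

Fix an outcome satisfying~\ref{B1} and the conclusions of Claim~\ref{cl:random}. We show that it satisfies~\ref{B2}. Let $r,Z,Z'$ be as in~\ref{B2}, and write $\delta=\delta_r$, $R=R_r$ and $x=2^{r-1}$. Applying~\eqref{eq:rho} with $z=\delta x/32$, for which $\min\{z,1\}\ge\delta/32$ and $\log(3+2z)\le2r$, we get
\[
\frac{\delta^4}{40}\,\kappa\Bigl(\frac{\delta xn}{32}\Bigr)\ge\frac{\delta^4}{40}\cdot\frac{\eps\delta}{32\cdot210\cdot4r^2}\cdot\frac{\delta xn}{32}\ge k_r .
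\]
Suppose that a set $S$ with $|S|<k_r$ separates $T=N(Z)\cap Y\cap R$ from $T'=N(Z')\cap Y\cap R$ in $G[R]$. Vertices in the same fibre have disjoint neighbourhoods, so~\ref{i} gives $|T|,|T'|\ge\delta xn/8$.

Let $A$ and $A'$ be the sets of vertices of $Y$ that can be reached in $G[R]-S$ from $T\setminus S$ and from $T'\setminus S$, respectively. They are disjoint, and each has at least $\delta xn/8-|S|\ge\delta xn/16$ vertices. Assume without loss of generality that $a:=|A|\le|A'|$. As $\kappa$ is increasing,
\begin{equation}\label{eq:S}
|S|<\frac{\delta^4}{40}\kappa(a/2)\le\frac{\delta^4a}{80}.
\end{equation}

We now approximate $A$ by a neighbourhood. Start with $W=\varnothing$. As long as some vertex of $A$ has at least $\sqrt n$ neighbours in $A\setminus\Gamma(W)$, add that vertex to $W$. At the end, $|W|\le a/\sqrt n$. Put $X=\Gamma(W)\cap Y$ and $A_0=A\setminus X$.

By~\ref{i}, each vertex of $A_0$ has at least $\delta n/8$ neighbours in $Y\cap R$, and all of these lie in $A\cup S$. Each vertex of $A$ has fewer than $\sqrt n$ neighbours in $A_0$, and each vertex of $S$ has fewer than $n$. Double counting gives
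\begin{equation}\label{eq:A0}
|A_0|\le\frac{8a}{\delta\sqrt n}+\frac{8|S|}{\delta}.
\end{equation}
By~\eqref{eq:S}, this is at most $a/2$. So $|X|\ge a/2$, and in particular $W\ne\varnothing$. Moreover $X\cap R\subseteq A\cup S$, which implies $A'\subseteq Y\setminus X$. Therefore $\min\{|X|,|Y\setminus X|\}\ge a/2$, and~\ref{ii} provides at least $\delta^3\kappa(a/2)/2$ disjoint $X$-bridges in $G[R]$.

If one of these bridges avoids $S$, then its end in $X$ lies in $A$, so its other end lies in $A\setminus X=A_0$. Thus every one of them meets $S\cup A_0$, and~\eqref{eq:A0} gives
\[
\frac{\delta^3}{2}\kappa(a/2)\le|S|+|A_0|\le\frac{9|S|}{\delta}+\frac{8a}{\delta\sqrt n}.
\]
By~\eqref{eq:crude}, the last term is at most $\delta^3\kappa(a/2)/4$. Hence $|S|\ge\delta^4\kappa(a/2)/36$, contradicting~\eqref{eq:S}.
\end{proof}

\section{Connecting the fibres}\label{sec:merge}

\subsection{Random links}
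The following lemma, which holds for all graphs, carries out one round for one fibre.

\begin{lemma}\label{lem:links}
Let $k>0$, $0<p\le1$ and $L\in\mathbb N$. Let $T_1,\dots,T_q$, where $q\ge2$, be disjoint vertex sets in a finite graph $H$, no two of which are separated by a set of fewer than $k$ vertices. Then there are a set $E\subseteq[q]$ with $|E|\le2|H|/(Lk)$ and a random set $W\subseteq V(H)$ such that the following hold.
\begin{enumerate}[label=(\roman*)]
\item Every vertex belongs to $W$ with probability at most $p$.
\item For each $a\in[q]\setminus E$, with probability at least $1-\exp(-pk/(4L^2))$, the graph $H[W]$ contains a path with at most $3L$ vertices from $T_a$ to $\bigcup_{b\ne a}T_b$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\cP$ be a maximal family of disjoint paths, each having at most $2L$ vertices and joining two different sets among $T_1,\dots,T_q$. Let $U$ be its vertex set. For $a\in[q]$, let $Z_a$ be the set of vertices that can be reached from $T_a\setminus U$ by a path in $H-U$ with at most $L$ vertices. Then $T_a\subseteq Z_a\cup U$, and the sets $Z_a$ are pairwise disjoint by the maximality of $\cP$.

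For $a\in[q]$, let $\cQ_a$ be a maximal family of disjoint paths, each of which has at most $L$ vertices, starts in $T_a$, and meets $U$ precisely in its last vertex. All other vertices of these paths lie in $Z_a$. Let $E=\{a:|\cQ_a|\le k/(2L)\}$.

\begin{claim}
If $a\in E$, then $|Z_a|\ge Lk/2$.
\end{claim}
\begin{poc}
Let $S$ be the vertex set of $\cQ_a$, so that $|S|\le k/2$. For $j\in[L]$, let $D_j$ be the set of vertices at distance exactly $j-1$ from $T_a\setminus S$ in $H-S$. By the maximality of $\cQ_a$, no $D_j$ meets $U$, and hence every $D_j$ is contained in $Z_a$.

Take any $b\ne a$. As $T_b\subseteq Z_b\cup U$, the set $T_b$ is disjoint from $D_1\cup\dots\cup D_L$. A $T_a,T_b$-path in $H-S$ must therefore meet every $D_j$. So $S\cup D_j$ separates $T_a$ from $T_b$, which gives $|D_j|\ge k/2$ for each $j\in[L]$.
\end{poc}

As the sets $Z_a$ are disjoint, the claim gives $|E|\le2|H|/(Lk)$.

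Now select each path of $\cP$ independently with probability $p$. Let $W$ consist of the vertices of the selected paths, together with the vertices of all paths in $\bigcup_a\cQ_a$ that end on a selected path. A vertex of $U$ lies in $W$ exactly when its own path in $\cP$ is selected. A vertex outside $U$ lies in at most one set $Z_a$, and hence on at most one path of $\bigcup_a\cQ_a$. This proves~(i).

If $a\notin E$, then the paths of $\cQ_a$ end at more than $k/(2L)$ distinct vertices of $U$, and hence on at least $k/(4L^2)$ distinct paths of $\cP$. With probability at least $1-\exp(-pk/(4L^2))$, one of these paths $P$ is selected. Let $Q\in\cQ_a$ end on $P$. Then $P\cup Q$ is a connected subgraph of $H[W]$ with at most $3L$ vertices. It meets $T_a$, and at least one end of $P$ lies in a set $T_b$ with $b\ne a$. This proves~(ii).
\end{proof}

\subsection{Proof of Lemma~\ref{lem:thin}}
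Take reservoirs $R_1,\dots,R_{r_0}$ from Lemma~\ref{lem:res}, and let $R$ be their union. By~\ref{A1} and~\ref{B1}, we have $|N(Y)\cup R|\le6\eps mn$. So at least $n/2$ fibres contain at most $12\eps m$ vertices of $N(Y)\cup R$ each. Let
\[
c_2=\inf_{r\in\mathbb N}\frac{\eps^5c_1^4\,2^r}{1500\,r^{66}}\qquad\text{and}\qquad t=\lfloor c_2n\rfloor .
\]
Then $c_2$ is a positive absolute constant, and $1\le t\le n/2$. After relabelling, we may assume that
\begin{equation}\label{eq:goodfibre}
|F_i\cap(N(Y)\cup R)|\le12\eps m\qquad\text{for all }i\in[t].
\end{equation}

For $i\in[t]$, call the vertices of $(F_i\cap Y)\setminus R$ the \emph{terminals of colour $i$}. We begin with $B_i$ equal to this set of terminals, and modify the sets $B_1,\dots,B_t$ in $r_0$ rounds. A \emph{cluster of colour $i$} is a component of $G[B_i]$, and its \emph{weight} is the number of terminals it contains. A terminal of colour $i$ is \emph{lost} if it is no longer in $B_i$. We ensure that the following hold after round $r$.
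\begin{enumerate}[label={\bfseries C\arabic*}]
\item\label{C1} The sets $B_i$ are disjoint, and $B_i$ consists of terminals of colour $i$ and vertices of $R_1\cup\dots\cup R_r$.
\item\label{C2} For each colour, either there is at most one cluster, or every cluster has weight at least $2^r$.
\item\label{C3} The total number of lost terminals is at most $4mt(\delta_1+\dots+\delta_r)$.
\end{enumerate}
These hold for $r=0$. Suppose that they hold for $r-1$, where $r\in[r_0]$, and set
\[
\delta=\delta_r,\qquad k=k_r,\qquad L=\Bigl\lceil\frac{4r^{16}}{\eps c_1}\Bigr\rceil,\qquad p=\frac{\delta}{3Lt}.
\]
Since $L\le5r^{16}/(\eps c_1)$, the choice of $t$ ensures that
\begin{equation}\label{eq:param}
L\ge\frac{4\cdot2^rn}{\delta k}\qquad\text{and}\qquad 12L^3t\le\delta^2k .
\end{equation}

\medskip\noindent\emph{Choosing links.}
If colour $i$ has at most one cluster, we put $W_i=\varnothing$ and leave $B_i$ unchanged in this round. Otherwise, for each cluster $K$ of colour $i$, let $T_K$ be the set of vertices in $Y\cap R_r$ adjacent to a terminal of $K$. No vertex has two neighbours in $F_i$, so these sets are disjoint. By~\ref{C2} for $r-1$ and~\ref{B2}, no two of them are separated in $G[R_r]$ by fewer than $k$ vertices. Lemma~\ref{lem:links} therefore gives a set of \emph{exceptional} clusters and a random set $W_i\subseteq R_r$. We sample the sets $W_1,\dots,W_t$ independently.

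Call a cluster $K$ of such a colour $i$ \emph{light} if its weight is less than $2^r$. Suppose that $K$ is light and that $G[W_i]$ contains a path with at most $3L$ vertices from $T_K$ to $T_{K'}$, for some other cluster $K'$ of colour $i$. We then choose one such path, by a rule depending only on $W_i$, and call it the \emph{link} of $K$. We say that $K$ \emph{succeeds} if it has a link and this link avoids $\bigcup_{j\ne i}W_j$.

\medskip\noindent\emph{Estimating the losses.}
Let $K$ be light and not exceptional. By~\eqref{eq:param}, the probability that it has no link is at most
\[
\exp\Bigl(-\frac{pk}{4L^2}\Bigr)=\exp\Bigl(-\frac{\delta k}{12L^3t}\Bigr)\le\exp(-1/\delta)\le\delta .
\]
Conditional on $W_i$, a link meets $\bigcup_{j\ne i}W_j$ with probability at most $3Ltp=\delta$. So $K$ fails to succeed with probability at most $2\delta$.

As $|R_r|\le2mn$, the light exceptional clusters of one colour have total weight at most $2^r\cdot4mn/(Lk)\le\delta m$, again by~\eqref{eq:param}. Each colour has at most $(1+\eps)m$ terminals by Proposition~\ref{prop:fibres}. Hence the expected total weight of the light clusters that do not succeed is at most
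\[t\bigl(\delta m+2\delta(1+\eps)m\bigr)\le4\delta mt.\]
Fix an outcome in which this total weight is at most $4\delta mt$.

\medskip\noindent\emph{Updating the clusters.}
For each colour $i$ with at least two clusters, add to $B_i$ the links of its successful clusters. Then delete from $B_i$ every component of $G[B_i]$ whose weight is less than $2^r$.

The vertices added to $B_i$ lie in $W_i\setminus\bigcup_{j\ne i}W_j\subseteq R_r$, so~\ref{C1} holds. The deletions ensure~\ref{C2}. A successful cluster has been joined to another cluster of its colour, and both have weight at least $2^{r-1}$, so it is not deleted. Thus the only terminals lost in this round belong to light clusters that did not succeed, which gives~\ref{C3}. This completes round $r$.

\medskip\noindent\emph{Conclusion.}
No colour has as many as $2^{r_0}\ge2m$ terminals. So after round $r_0$, property~\ref{C2} shows that each $B_i$ is connected or empty. By~\ref{C3}, at most $8\eps mt$ terminals have been lost. Hence the set $I$ of colours that have lost at most $16\eps m$ terminals satisfies $|I|\ge t/2\ge c_2n/4$.

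Let $i\in I$. A vertex of $F_i\cap\Yb$ outside $B_i\cap Y$ either belongs to $N(Y)\cup R$ or is a lost terminal. By~\eqref{eq:goodfibre}, there are at most $28\eps m<m/3$ such vertices. In particular $B_i\ne\varnothing$, by Proposition~\ref{prop:fibres}. This proves the lemma with $c_0=c_2/4$, and completes the proof of Theorem~\ref{thm:main}.\qed

\section{Concluding remarks}\label{sec:rmk}

\subsection{The best constant}
We have made no attempt to optimise $c$, and the value given by the proof is extremely small. The random $2$-lifts of Drier and Linial~\cite{DL} show that it cannot exceed $1/2$.

\begin{problem}
Does every finite lift of $K_n$ have Hadwiger number at least $(1/2-o(1))n$?
\end{problem}

Theorem~\ref{thm:main} has no analogue for subdivisions. The graph $K_{n,n}$ minus a perfect matching is a $2$-lift of $K_n$. A subdivision of $K_t$ in a bipartite graph needs $\Omega(t^2)$ vertices, so this lift contains one only if $t=O(\sqrt n)$.

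\subsection{Dominating sets}
The fibres of a lift of $K_n$ partition its vertices into $n$ dominating sets, and the finite lifts of $K_n$ are exactly the $(n-1)$-regular finite graphs admitting such a partition. Our proof uses more than domination. In particular, its final step needs different vertices of one fibre to have different neighbours in another. We do not know whether this is essential.

\begin{problem}
Does every finite graph with $n$ disjoint dominating sets have Hadwiger number $\Omega(n)$?
\end{problem}

\end{document}
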